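# The real Mahler ensemble from one Cauchy matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sinclair and Yattselev found the limits of the Pfaffian kernel for the roots of a random real polynomial of bounded Mahler measure, and the expected number of real roots. We give a short proof of these theorems. Inverting one Cauchy matrix expresses the whole matrix kernel, for even and odd degree alike, through a single explicit polynomial. The limits then follow from dominated convergence, Riemann sums and one Abel summation. No skew-orthogonal polynomials are needed.

## 1. Introduction

### 1.1 The ensemble and its kernel

Let $N<s\le\infty$ and $w(z)=\max(1,|z|)^{-s}$. For $s=\infty$ this means the indicator of the closed unit disc. The *real Mahler ensemble* is the random monic real polynomial $f$ of degree $N$ whose coefficients have density proportional to $\prod_{f(z)=0}w(z)$. For $s=N+1$ its roots have the same law as those of a polynomial chosen uniformly among those of Mahler measure at most 1.

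Write $\mathbb D=\{|z|<1\}$, $\mathbb T=\{|z|=1\}$ and $\mathbb O=\{|z|>1\}$. Let $\chi$ be the indicator of $\mathbb R$, put $\iota(z)=i\operatorname{sgn}\operatorname{Im}z$, and set $\operatorname{sgn}z=0$ for non-real $z$. Define
$$
\epsilon f(x)=\frac12\int_{\mathbb R}f(t)\operatorname{sgn}(t-x)\,dt\quad(x\in\mathbb R),\qquad \epsilon f(z)=\iota(z)f(\bar z)\quad(z\notin\mathbb R).
$$
To a function $f$ attach the column $\mathbf f=(f,\epsilon f)^{\mathsf T}$. With $dA$ denoting area, these columns carry the skew form
$$
\langle\mathbf f,\mathbf g\rangle=2\int_{\mathbb R}f\,\epsilon g\,dx+2\int_{\mathbb C\setminus\mathbb R}f\,\epsilon g\,dA .
$$
Put $\phi_l(z)=z^{l-1}w(z)$, and let $V$ be the span of $\boldsymbol\phi_1,\dots,\boldsymbol\phi_N$. If $N$ is odd, adjoin to $V$ the vector $\mathbf e=(0,\chi)^{\mathsf T}$, with $\langle\mathbf f,\mathbf e\rangle=-\langle\mathbf e,\mathbf f\rangle=2\int_{\mathbb R}f$. For any basis $(\mathbf h_a)$ of $V$, with Gram matrix $U$, set
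$$
\mathbf K_N(u,v)=-2\sum_{a,b}(U^{-1})_{ab}\,\mathbf h_a(u)\mathbf h_b(v)^{\mathsf T}+\Sigma(u,v),\tag{1}
$$
where $\Sigma(u,v)=\operatorname{diag}\big(0,\tfrac12\chi(u)\chi(v)\operatorname{sgn}(u-v)\big)$. This does not depend on the basis. We write $\varkappa_N$ for the $(1,1)$ entry.

The roots form a Pfaffian point process with kernel $\mathbf K_N$: the correlation functions of the real roots and the roots in the upper half-plane are $\operatorname{Pf}[\mathbf K_N(u_a,u_b)]$. This holds for general weights, by [BS] for even $N$ and by [S2] for odd $N$ (see also [FM]). It is also the starting point of [SY], and it is the only non-elementary result we quote.

The formula for odd $N$ in [SY, §4] is (1) in a particular basis. In their notation, with $N=2J+1$, this is the symplectic basis of pairs $(\tilde{\boldsymbol\pi}_{2n}-\frac{s_{2n}}{s_{2J}}\tilde{\boldsymbol\pi}_{2J},\,\tilde{\boldsymbol\pi}_{2n+1})$ for $n<J$, and $(\tilde{\boldsymbol\pi}_{2J},\,\mathbf e/2s_{2J})$.

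### 1.2 The theorem

Define
$$
\mathcal Lh(x)=\begin{pmatrix}h'(x)\\-h(x)\end{pmatrix}\quad(x\in\mathbb R),\qquad
\mathcal Lh(z)=\begin{pmatrix}h'(z)\\ \iota(z)h'(\bar z)\end{pmatrix}\quad(z\notin\mathbb R).
$$
For a function $A$ of two variables put $\mathbf K[A]=\mathcal L_u\mathcal L_v^{\mathsf T}A+\Sigma$. As in [SY], if $h(x)=\text{const}+\int^xf$, then $h'(z)$ means $f(z)$ also for non-real $z$.

Let $s=s(N)$ satisfy $N/s\to\lambda\in[0,1]$. Put
$$
\delta=s-N,\qquad \omega(\tau)=\min(1,e^{-\operatorname{Re}\tau/\lambda}),\qquad M(z)={}_1F_1(3/2;1;z).
$$
For $\lambda=0$, $\omega$ is the indicator of $\operatorname{Re}\tau\le0$.

**Theorem 1** (Sinclair–Yattselev). *The following limits hold locally uniformly as $N\to\infty$.*

**(a) Inside the disc.** *On $\mathbb D^2$ we have $\mathbf K_N\to\mathbf K[A_{\mathbb D}]$, where, with principal roots,*
$$
A_{\mathbb D}(u,v)=\frac1{4\pi}\int_{\mathbb T}\frac{v\sqrt{-\tau}-u\sqrt{-\bar\tau}}{\sqrt{1-u^2\bar\tau}\,\sqrt{1-v^2\tau}}\,|d\tau| .
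$$

**(b) Near $\xi=\pm1$.** *Let $S(u)=\operatorname{diag}(1/N,1)$ for real $u$, and $S(u)=\operatorname{diag}(1/N,1/N)$ otherwise. Then $S(u)\mathbf K_N(\xi+\frac uN,\xi+\frac vN)S(v)\to\mathbf K[A_\xi](u,v)$ on $\mathbb C^2$, where*
$$
A_\xi(x,y)=\int_0^x\!\!\int_0^y\varkappa_\xi(u,v)\,dv\,du+\Big(\int_0^y-\int_0^x\Big)\frac{\omega(\xi t)}4\int_0^1(1-\lambda\tau)M(\xi t\tau)\,d\tau\,dt,
$$
$$
\varkappa_\xi(u,v)=\omega(\xi u)\omega(\xi v)\frac\xi4\int_0^1\tau(1-\lambda\tau)\big[M'(\xi u\tau)M(\xi v\tau)-M(\xi u\tau)M'(\xi v\tau)\big]d\tau .
$$

**(c) Near $\zeta\in\mathbb T\setminus\{\pm1\}$.** *On $\mathbb C^2$,*
$$
\frac1{N^2}\mathbf K_N\Big(\zeta+\frac zN,\zeta+\frac{z'}N\Big)\to\begin{pmatrix}0&K_\zeta(z,z')\\-K_\zeta(z',z)&0\end{pmatrix},
$$
$$
K_\zeta(z,z')=\frac{\omega(z\bar\zeta)\,\omega(\bar z'\zeta)}\pi\int_0^1y(1-\lambda y)e^{(z\bar\zeta+\bar z'\zeta)y}\,dy .
$$

**(d) Outside the disc.** *Suppose $s<\infty$ and $\delta\to c\in(0,\infty]$. Write $\sqrt{u^2-1}=u\sqrt{1-u^{-2}}$. On $\mathbb O^2$,*
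$$
\frac{|uv|^s}{(uv)^N}\frac{\varkappa_N(u,v)}{\delta}\to
W(u,v):=\frac\lambda\pi\Big[1+\frac{c^{-1}}{uv-1}\Big]\frac1{uv-1}\,\frac{v-u}{\sqrt{u^2-1}\sqrt{v^2-1}} .\tag{2}
$$
*Let $\Delta(u)=\operatorname{diag}\big((|u|/u)^N,(|u|/\bar u)^N\big)$. Then $\Delta(u)\mathbf K_N(u,v)\Delta(v)\to\mathbf K[A_{\mathbb O}](u,v)$ on $\mathbb O^2$. Here $A_{\mathbb O}=0$ if $c=\infty$, and otherwise*
$$
A_{\mathbb O}(x,y)=\int_{\operatorname{sgn}(x)\infty}^x\int_{\operatorname{sgn}(y)\infty}^yB(u,v)\,dv\,du+\operatorname{sgn}(x)\int_{\operatorname{sgn}(y)\infty}^y\beta-\operatorname{sgn}(y)\int_{\operatorname{sgn}(x)\infty}^x\beta,\tag{3}
$$
$$
B(u,v)=\frac{c\,W(u,v)}{|uv|^c},\qquad \beta(u)=\frac{\Gamma(\frac{c+1}2)}{\sqrt\pi\,\Gamma(\frac c2)}\,\frac1{|u|^c\sqrt{u^2-1}} .
$$

**(e) Real roots.** *Let $N_{\rm in}$ and $N_{\rm out}$ count the real roots inside and outside $[-1,1]$. With absolute implied constants,*
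$$
\mathbb EN_{\rm in}=\frac1\pi\log N+O(1),\qquad
\mathbb EN_{\rm out}=\frac N{\pi s}\log\frac s{\delta+1}+O\Big(\frac Ns\Big).\tag{4}
$$
*(For $s=\infty$, $N_{\rm out}=0$.) In particular, if $\delta$ is bounded away from $0$, then*
$$
\mathbb EN_{\rm out}=-\frac1\pi\frac{\sqrt{N(2s-N)}}s\log\Big(1-\frac Ns\Big)+O\big(\sqrt{N/s}\big).\tag{5}
$$

This contains all the theorems in the "Main Results" section of [SY], namely Theorems 2.1–2.3, 2.5 and 2.7–2.9 of the arXiv version. Three points in their statements need care.

* If $\lambda=0$, then $\omega$ is discontinuous. Uniformity in (b) and (c) must then be read on compact sets avoiding the lines where it jumps. Our proof gives uniformity on all compact sets if each factor $\omega$ outside an integral is replaced by the corresponding value of $w$.
* In the display of [SY] defining $\mathbf K[A](x,y)$ for real $x,y$, the signs of the $(2,1)$ entry and of the sgn term are misprinted. We use the signs that agree with their finite-$N$ kernel.
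* Formula (5) needs $\delta$ bounded away from $0$, as (4) shows.

### 1.3 Previous work and what is new

To my knowledge, the only previous proof of Theorem 1 is that of [SY]. It constructs skew-orthogonal polynomials and places them in a two-parameter hypergeometric family. It then develops asymptotics for that family, partly through Pochhammer contour integrals, and for sums of products of its members in four regimes. Each theorem needs an additional argument for odd $N$, and the count of real roots needs further summation identities. The sequel [SY2], on reciprocal polynomials, also uses skew-orthogonal polynomials and treats only even $N$.

We replace this apparatus by one formula. Put
$$
\alpha_n=4^{-n}\binom{2n}n,\qquad\gamma_l=\alpha_{\lfloor l/2\rfloor},\qquad\sigma_l=l\gamma_l,
$$
and let $\sigma_l=0$ for $l<0$. **Throughout, $j$ and $k$ range over the integers in $[0,N]$ with $N-j$ odd and $N-k$ even.** Define
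$$
C_j=\gamma_j\gamma_{N-j}\,(N-j),\qquad D_k=\gamma_k\gamma_{N-k}\,(1-k/s),
$$
$$
H_N(u,v)=\frac12\sum_{j,k}C_jD_k\,\frac{u^jv^k-v^ju^k}{k-j}.\tag{6}
$$
For a polynomial $h$ put
$$
Th=\mathcal L\Big[h(x_0)+\int_{x_0}^{x}wh'\Big],\qquad x_0\in[-1,1].
$$
The choice of $x_0$ does not matter, because $w=1$ on $[-1,1]$.

**Theorem 2.** *For every $N\ge1$ and $N<s\le\infty$,*
$$
\mathbf K_N=T_uT_v^{\mathsf T}H_N+\Sigma .
$$
*In particular, $\varkappa_N(u,v)=w(u)w(v)\,\partial_u\partial_vH_N(u,v)$.*

Theorem 2 and the deduction of Theorem 1 from it are new. There are also two small gains. The estimate for $\mathbb EN_{\rm out}$ in (4) is sharper than (5) and holds for all $s>N$. Part (d) allows $0<c<1$, whereas [SY] has $c\ge1$.

Several ingredients are known. The skew moments, which we recompute, are due to Sinclair [S1], who gave a Pfaffian explanation of the Chern–Vaaler volume formula [CV]. Cauchy determinants also occur in the related volume computations of [KT]. The inverse of a Cauchy matrix is classical [Sch]. Obtaining a kernel by inverting a moment matrix directly is an idea used by Borodin [B], with Cauchy matrices, and by Sommers and Wieczorek [SW]. For $s=\infty$, Calegari and Huang [CH] also studied the real roots, and I claim no novelty for the real density in that case.

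We use the elementary identities
$$
\sum_n\alpha_nt^n=(1-t)^{-1/2},\qquad\sum_{n=0}^m\alpha_n\alpha_{m-n}=1,\qquad(2n+2)\alpha_{n+1}=(2n+1)\alpha_n.\tag{7}
$$
We also use that $\sigma_l$ is nondecreasing, that $\alpha_n\le(n+1)^{-1/2}$, and Stirling's estimate
$$
\gamma_l=\sqrt{2/(\pi l)}\,\big(1+O(1/l)\big)\qquad(l\ge1).\tag{8}
$$

## 2. Proof of Theorem 2

Assume first that $s<\infty$. Let $P$ be the set of odd integers in $[1,N]$. Let $Q$ be the set of even integers in $[1,N]$, **together with the number $s$ if $N$ is odd**. Then $|P|=|Q|$, and the two sets interlace.

**Step 1: a basis.** For $p\in P$ and $q\in Q$ with $q\le N$, the function $\phi_p$ is even and $\phi_q$ is odd. Also $\int_0^\infty\phi_l=\frac s{l(s-l)}$. Hence, for real $x$,
$$
\epsilon\phi_p(x)=-\int_0^x\phi_p,\qquad \epsilon\phi_q(x)=\frac s{q(s-q)}-\int_0^x\phi_q .
$$
It follows that
$$
\mathbf f_p:=p\boldsymbol\phi_p=T(z^p),\qquad
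\mathbf g_q:=\Big(1-\frac qs\Big)\boldsymbol\phi_q=\frac1q\,T\Big(\Big(1-\frac qs\Big)z^q-1\Big).\tag{9}
$$
At $q=s$ the last expression is $\mathbf e/s$, and we take this as $\mathbf g_s$. So for either parity of $N$, the vectors $\mathbf f_p$ $(p\in P)$ and $\mathbf g_q$ $(q\in Q)$ form a basis of $V$.

**Step 2: the Gram matrix.** We claim that
$$
\langle\mathbf f_p,\mathbf f_{p'}\rangle=\langle\mathbf g_q,\mathbf g_{q'}\rangle=0,\qquad\langle\mathbf f_p,\mathbf g_q\rangle=\frac4{q-p}.\tag{10}
$$
The first two vanish because their integrands are odd under $z\mapsto-z$. For $q=s$ the third equals $\frac2s\int_{\mathbb R}p\phi_p=\frac4{s-p}$.

For $q\le N$, the real line contributes to $\frac14\langle\boldsymbol\phi_p,\boldsymbol\phi_q\rangle$ the amount
$$
\iint_{0<x<y}\phi_p(x)\phi_q(y)\,dx\,dy=\frac1{p(p+q)}+\frac1{p(s-q)}+\frac1{(s-q)(2s-p-q)} .
$$
In polar coordinates, the plane contributes
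$$
\int_0^\pi\sin((q-p)\theta)\,d\theta\int_0^\infty t^{p+q-1}w(t)^2\,dt=\frac2{q-p}\Big(\frac1{p+q}+\frac1{2s-p-q}\Big).
$$
The sum is
$$
\frac1{p(q-p)}+\frac1{p(s-q)}+\frac1{(s-q)(q-p)}=\frac s{p(s-q)(q-p)},
$$
which proves (10).

**Step 3: inversion.** Define $a_p$ and $b_q$ by the partial fraction expansions
$$
R(t)=\frac{\prod_{q\in Q}(t-q)}{\prod_{p\in P}(t-p)}=1-\sum_p\frac{a_p}{t-p},\qquad\frac1{R(t)}=1+\sum_q\frac{b_q}{t-q}.\tag{11}
$$
Subtract from the first expansion its value $0$ at $q$. Subtract from the second, taken at $t=0$, its value $0$ at $p$. This gives
$$
\sum_p\frac{a_p}{(q-p)(t-p)}=\frac{R(t)}{t-q},\qquad\sum_q\frac{b_q}{q(q-p)}=\frac1{pR(0)}.\tag{12}
$$
For $t\in Q$, the first sum is $0$ if $t\ne q$, and it is $R'(q)=1/b_q$ if $t=q$. So the inverse of the matrix $[1/(q-p)]_{p,q}$ is $[a_pb_q/(q-p)]_{q,p}$.

Write $\mathbf f\wedge\mathbf g=\mathbf f(u)\mathbf g(v)^{\mathsf T}-\mathbf g(u)\mathbf f(v)^{\mathsf T}$. Then (1) becomes
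$$
\mathbf K_N-\Sigma=\frac12\sum_{p\in P,\,q\in Q}\frac{a_pb_q}{q-p}\;\mathbf f_p\wedge\mathbf g_q .\tag{13}
$$

**Step 4: the coefficients.** Insert (9) into (13). By the second identity in (12), the constants $-1/q$ in the $\mathbf g_q$ add up to one extra term, with exponent $q=0$:
$$
\mathbf K_N-\Sigma=\frac12\sum_{p\in P}\ \sum_{\substack{0\le q\le N\\ q\text{ even}}}\frac{a_pb_q^*}{q-p}\;T(z^p)\wedge T(z^q),\qquad
b_q^*=\operatorname*{Res}_{t=q}\frac{1-t/s}{tR(t)} .
$$
The numbers $a_p$ and $b_q^*$ are positive, by interlacing. Each is a ratio of products of distances between nodes. The product of the odd integers in $[1,l]$ divided by the product of the even ones equals $\gamma_l$ for even $l$ and $\sigma_l$ for odd $l$. Apply this to the nodes on each side of the pole, noting that $\gamma_{p-1}=\gamma_p$:
$$
\begin{array}{lll}
N\text{ even}:&a_p=\gamma_p\sigma_{N-p}=C_p,&b_q^*=\gamma_q\gamma_{N-q}(1-q/s)=D_q;\\[3pt]
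N\text{ odd}:&a_p=\gamma_p\gamma_{N-p}(s-p)=sD_p,&b_q^*=\gamma_q\sigma_{N-q}/s=C_q/s .
\end{array}\tag{14}
$$
The expression $T(z^p)\wedge T(z^q)/(q-p)$ is symmetric in $p$ and $q$. So both rows give Theorem 2.

Finally, let $s\to\infty$ with $N$ fixed, using the basis formed by the $\boldsymbol\phi_l$ (and $\mathbf e$). The basis vectors, the Gram matrix and the inverse just computed all converge. This gives the case $s=\infty$. ∎

## 3. Inside the disc: proof of (a)

By (8), we always have $C_jD_k\le\sigma_{N-j}\gamma_{N-k}=O(\sqrt{k+1})$. Moreover,
$$
C_jD_k=\frac2\pi\gamma_j\gamma_k\Big(1+O\Big(\frac{j+k}N\Big)\Big)\qquad\text{if }j+k\le N/2 .\tag{15}
$$
Dominated convergence in (6) gives, locally uniformly on $\mathbb D^2$ and hence with all derivatives,
$$
H_N(u,v)\to\frac1\pi\sum_{n,m\ge0}\alpha_n\alpha_m\frac{u^{2n}v^{2m+1}-v^{2n}u^{2m+1}}{2m+1-2n}.
$$
This series is $A_{\mathbb D}$. Indeed, expand the denominator of $A_{\mathbb D}$ by (7) and use
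$$
\frac1{2\pi}\int_{\mathbb T}\sqrt{-\tau}\,\tau^l\,|d\tau|=\frac2{\pi(2l+1)}\qquad(l\in\mathbb Z).
$$
Since $T=\mathcal L$ on $\mathbb D$, Theorem 2 gives (a). ∎

## 4. Near $\pm1$: proof of (b)

Place mass $\gamma_l\gamma_{N-l}$ at $l/N$, for the integers $l\in[0,N]$ of one parity. By (7) this is a probability measure. By (8) and Riemann sums on compact subintervals of $(0,1)$, it converges weakly to the arcsine law
$$
d\rho=\frac{dx}{\pi\sqrt{x(1-x)}},
$$
whose moments are the $\alpha_n$. Let $\mu_N$ have mass $C_j/N$ at $j/N$, and let $\nu_N$ have mass $D_k$ at $k/N$. Both have total mass at most 1, and
$$
\mu_N\to\mu=(1-x)\rho,\qquad\nu_N\to\nu=(1-\lambda y)\rho .\tag{16}
$$

Formula (6) says exactly that
$$
H_N(e^{u/N},e^{v/N})=\frac12\iint\frac{e^{ux+vy}-e^{vx+uy}}{y-x}\,d\mu_N(x)\,d\nu_N(y).
$$
The integrand is entire in $(u,v,x,y)$. So the right side converges locally uniformly to the same integral against $\mu$ and $\nu$, which we call $F(u,v)$. Since $N\log(1+u/N)\to u$ and $H_N(-u,-v)=-H_N(u,v)$, we obtain
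$$
H_N\Big(\xi+\frac uN,\xi+\frac vN\Big)\to G(u,v):=\xi F(\xi u,\xi v)\tag{17}
$$
locally uniformly, with all derivatives.

To reach the form stated in (b), we show that
$$
F(u,v)=\frac14\int_0^1\frac{1-\lambda\tau}\tau\big[M(u\tau)I(v\tau)-I(u\tau)M(v\tau)\big]d\tau,\qquad I(z)=\int_0^zM .\tag{18}
$$
Both sides vanish when $u=v$. It therefore suffices to apply $\partial_v-\partial_u$ and compare the coefficients of $u^mv^n/(m!\,n!)$.

On the left, $\partial_v-\partial_u$ cancels the denominator and leaves $\frac12\iint(e^{ux+vy}+e^{vx+uy})\,d\mu\,d\nu$. The $n$th moments of $\mu$ and $\nu$ are $\frac{\alpha_n}{2(n+1)}$ and $\frac{\alpha_n}{n+1}\big(n+1-\lambda(n+\frac12)\big)$. So the coefficient is
$$
\frac{\alpha_m\alpha_n}{4(m+1)(n+1)}\big[(m+n+2)-\lambda(m+n+1)\big].\tag{19}
$$
On the right, $M(z)=\sum(2n+1)\alpha_nz^n/n!$ and $I(z)=\sum2n\alpha_nz^n/n!$. Thus $M(u)I(v)-I(u)M(v)$ has coefficients $2(n-m)\alpha_m\alpha_n$, and the coefficient we want is
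$$
\frac{\alpha_m\alpha_n}4\Big(\frac1{m+n+1}-\frac\lambda{m+n+2}\Big)\Big[(n+1-m)\frac{2n+1}{n+1}+(m+1-n)\frac{2m+1}{m+1}\Big].
$$
The square bracket equals $\frac{(m+n+1)(m+n+2)}{(m+1)(n+1)}$. So this agrees with (19), and (18) is proved.

Now take $x_0=\xi$ in the definition of $T$. If $g(t)=h(\xi+t/N)$, then
$$
S(u)\,(Th)(\xi+u/N)=\mathcal L\Big[g(0)+\int_0^uw(\xi+t/N)\,g'(t)\,dt\Big].
$$
The weights $w(\xi+t/N)$ are bounded by 1. They tend to $\omega(\xi t)$ locally uniformly, away from $\operatorname{Re}t=0$ if $\lambda=0$. Also $G(0,0)=0$ and $\partial_1G(t,0)=-\partial_2G(0,t)$. By Theorem 2 and (17), the scaled kernel therefore tends to $\mathbf K[A]$, where
$$
A(x,y)=\int_0^x\!\!\int_0^y\omega(\xi u)\omega(\xi v)\,\partial_1\partial_2G(u,v)\,dv\,du+\Big(\int_0^y-\int_0^x\Big)\omega(\xi t)\,\partial_2G(0,t)\,dt .
$$
Differentiating (18), with $I'=M$, $I(0)=0$ and $M(0)=1$, shows that $A=A_\xi$. ∎

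## 5. Near a non-real point of the circle: proof of (c)

Let $u=\eta+O(1/N)$ with $\eta\in\mathbb T\setminus\{\pm1\}$, and write $y=k/N$. We claim that, uniformly in $k$ and $u$,
$$
\frac1{Nu^k}\sum_j\frac{jC_ju^j}{k-j}=-\iota(\eta)\sqrt{y(1-y)}+o(1).\tag{20}
$$
Put $l=k-j$. The left side becomes
$$
\sum_{l\text{ odd}}x_l\frac{\eta^{-l}}l,\qquad x_l=\frac{\sigma_{k-l}}{\sqrt N}\cdot\frac{\sigma_{N-k+l}}{\sqrt N}\cdot\Big(\frac\eta u\Big)^l .
$$
The sequence $x_l$ vanishes unless $0\le k-l\le N$. On that range its first two factors are bounded and monotone, and the third is bounded with increments $O(1/N)$. So $(x_l)$ has uniformly bounded size and total variation.

The series $\sum\eta^{-l}/l$ over odd $l$ converges at both ends, since $\eta^2\ne1$. By Abel summation, the terms with $|l|>L$ therefore contribute an amount that tends to $0$ as $L\to\infty$, uniformly in $N$, $k$ and $u$. For each fixed $l$, (8) gives $x_l=\frac2\pi\sqrt{y(1-y)}+o(1)$ uniformly in $k$. Finally, with $\eta=e^{i\theta}$, the Fourier series of the square wave gives
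$$
\sum_{l\text{ odd}}\frac{\eta^{-l}}l=-2i\sum_{l=1,3,\dots}\frac{\sin l\theta}l=-\frac\pi2\,\iota(\eta).
$$
This proves (20).

Let also $v=\eta'+O(1/N)$ with $\eta'\in\mathbb T\setminus\{\pm1\}$. Differentiate (6) and apply (20) to each of its two halves:
$$
\frac{uv}{N^2}\,\partial_u\partial_vH_N(u,v)=\frac{\iota(\eta')-\iota(\eta)}2\int y\sqrt{y(1-y)}\,(uv)^{Ny}\,d\nu_N(y)+o(1).
$$
The diagonal entries of the kernel in (c) correspond to $\eta=\eta'=\zeta$ and $\eta=\eta'=\bar\zeta$. So they tend to $0$.

The $(1,2)$ entry is $\iota(\zeta)N^{-2}\varkappa_N(u,v)$ with $u=\zeta+z/N$ and $v=\bar\zeta+\bar z'/N$. In this case:

* $uv\to1$ and $(uv)^{Ny}\to e^{(z\bar\zeta+\bar z'\zeta)y}$ uniformly;
* $w(u)w(v)\to\omega(z\bar\zeta)\,\omega(\bar z'\zeta)$;
* $\iota(\zeta)\big(\iota(\bar\zeta)-\iota(\zeta)\big)/2=1$.

By (16), this entry tends to $K_\zeta(z,z')$. The $(2,1)$ entry follows from $\mathbf K_N(u,v)=-\mathbf K_N(v,u)^{\mathsf T}$. ∎

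## 6. Outside the disc: proof of (d)

**The scalar kernel.** We read (6) from the top. Put $j=N-1-2n$, $k=N-2m$, $X=1/u$ and $Y=1/v$. The left side of (2) equals
$$
XY\sum_{n,m\ge0}\frac{\sigma_{N-1-2n}\,\sigma_{N-2m}}{2s}\,(2n+1)\alpha_n\alpha_m\Big(1+\frac{2m}\delta\Big)\frac{X^{2n+1}Y^{2m}-Y^{2n+1}X^{2m}}{2n+1-2m}.\tag{21}
$$
The first fraction is uniformly bounded and tends to $\lambda/\pi$ for fixed $n,m$. By dominated convergence, (2) reduces to the identity
$$
\begin{aligned}
&\sum_{n,m\ge0}(2n+1)\alpha_n\alpha_m\Big(1+\frac{2m}c\Big)\frac{X^{2n+1}Y^{2m}-Y^{2n+1}X^{2m}}{2n+1-2m}\\
&\qquad=\frac{X-Y}{\sqrt{1-X^2}\sqrt{1-Y^2}}\cdot\frac{1-XY+XY/c}{(1-XY)^2}.
\end{aligned}
$$
Both sides contain only monomials of odd total degree, and $X\partial_X-Y\partial_Y$ is injective on such series. On the left this operator cancels the denominator. By (7), the result is
$$
\frac{(X+Y)(1-XY+XY/c)}{(1-X^2)^{3/2}(1-Y^2)^{3/2}} .
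$$
On the right it kills the second factor, which is a function of $XY$. It sends the first factor to $(X+Y)(1-XY)^2(1-X^2)^{-3/2}(1-Y^2)^{-3/2}$. The two results agree, which proves (2).

**The matrix kernel.** On $\mathbb O$ we integrate from infinity. Let $f^\circ$ be the column $\mathbf f$ with $\epsilon f(x)$ replaced, for real $x$, by $\int_x^{\operatorname{sgn}(x)\infty}f$. Let $\varkappa_N^{\circ\circ}$ be the matrix obtained by applying this operation to $\varkappa_N$ in both variables. With $\mathbf n=(0,\operatorname{sgn})^{\mathsf T}$ we have $\mathbf f=f^\circ-\frac12\big(\int_{\mathbb R}f\big)\mathbf n$. Hence
$$
\mathbf f_p=p\phi_p^\circ-\frac s{s-p}\,\mathbf n,\qquad\mathbf g_q=\Big(1-\frac qs\Big)\phi_q^\circ\quad(q\le N).
$$
Define
$$
r=\prod_{k\ge1}\frac{s-k}{s-k+1},\qquad\psi=\frac r2\sum_{k\ge1}\sigma_k\gamma_{N-k}\,\phi_k .
$$
By (11) and (14),
$$
\begin{array}{lll}
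N\text{ even}:&r=R(s),&\sigma_q\gamma_{N-q}=b_q;\\[3pt]
N\text{ odd}:&r=b_s/s,&\sigma_p\gamma_{N-p}=pa_p/(s-p).
\end{array}\tag{22}
$$

Substitute into (13). By the first identity in (12) at $t=s$, the terms with $q\le N$ give
$$
\varkappa_N^{\circ\circ}+\tfrac12R(s)\sum_{q\le N}b_q\,\phi_q^\circ\wedge\mathbf n .
$$
For odd $N$ we have $R(s)=0$. In that case the terms with $q=s$ give $(\psi^\circ-\frac12\mathbf n)\wedge\mathbf e$, because $b_s\sum_pa_p/(s-p)^2=b_sR'(s)=1$. Therefore
$$
\mathbf K_N=\varkappa_N^{\circ\circ}+\Sigma+\begin{cases}\psi^\circ\wedge\mathbf n,&N\text{ even},\\ (\psi^\circ-\frac12\mathbf n)\wedge\mathbf e,&N\text{ odd}.\end{cases}\tag{23}
$$

Let a hat denote multiplication by $(|u|/u)^N$ in each variable. Then $\Delta f^\circ=(\hat f)^\circ$. For even $N$, $\Delta$ is the identity on the real line. For odd $N$ we have $\Delta\mathbf e=\mathbf n$, and
$$
\operatorname{sgn}(xy)\big[\operatorname{sgn}(x-y)-\operatorname{sgn}x+\operatorname{sgn}y\big]=\operatorname{sgn}(x-y).
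$$
So for both parities
$$
\Delta(u)\mathbf K_N(u,v)\Delta(v)=\hat\varkappa_N^{\circ\circ}+\hat\psi^\circ\wedge\mathbf n+\Sigma .
$$
This is exactly $\mathbf K[A]$, where $A$ is (3) with $\hat\varkappa_N$ and $\hat\psi$ in place of $B$ and $\beta$.

It remains to pass to the limit. The products in $r\ge\prod_{l=1}^N\frac{s-l}{s-l+1}$ and $r^2\le\prod_{k\ge1}\frac{s-k}{s-k+2}$ telescope, so
$$
\delta/s\le r\le\sqrt{\delta/s}.\tag{24}
$$
Also
$$
\hat\psi(u)=|u|^{-\delta}\sum_{m\ge0}\frac r2\,\sigma_{N-2m}\,\alpha_m\,u^{-2m-1}.
$$
Together with (21), these give the bounds
$$
\hat\varkappa_N(u,v)=O\big(\delta\,|uv|^{-\delta-1}\big),\qquad\hat\psi(u)=O\big(\sqrt\delta\,|u|^{-\delta-1}\big),
$$
uniformly for $|u|$ and $|v|$ bounded away from 1.

If $c=\infty$, these functions and their integrals tend to $0$. If $c<\infty$, then $\hat\varkappa_N\to B$ by (2). Moreover,
$$
r=\prod_{0\le m<N/2}\frac{\delta+2m}{\delta+2m+1}\sim\frac{\Gamma(\frac{c+1}2)}{\Gamma(\frac c2)}\sqrt{\frac2N},
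$$
so $\hat\psi\to\beta$ by (7) and (8). The bounds above allow dominated convergence in the integrals. ∎

## 7. Real roots: proof of (e)

The density of real roots is the $(1,2)$ entry of $\mathbf K_N(x,x)$. It is even in $x$, since the ensemble is invariant under negating the roots.

**Inside.** By Theorem 2, the density on $[-1,1]$ is $-\partial_1H_N(x,x)=\frac12\sum C_jD_kx^{j+k-1}$. Hence
$$
\mathbb EN_{\rm in}=\sum_{j,k}\frac{C_jD_k}{j+k}.
$$
Since $\sum C_j\le N$ and $\sum D_k\le1$, the terms with $j+k>N/2$ contribute at most 2. For odd $l\le N/2$, (7) gives $\sum_{j+k=l}\gamma_j\gamma_k=1$. So by (15),
$$
\mathbb EN_{\rm in}=\frac2\pi\sum_{l\le N/2,\ l\text{ odd}}\frac1l+O(1)=\frac1\pi\log N+O(1).
$$

**Outside.** Let $s<\infty$. By (23), the density at $x>1$ is
$$
\psi(x)+\int_x^\infty\varkappa_N(x,y)\,dy=\psi(x)+\frac12\sum_{j,k}\frac{jC_j\,kD_k}{(s-j)(s-k)}\,x^{j+k-1-2s}.
$$
By (11) and (22), the sum $\sum_k\sigma_k\gamma_{N-k}/(s-k)$ equals $1/R(s)-1$ for even $N$ and $sR'(s)-1$ for odd $N$. In both cases this is $1/r-1$. Hence $2\int_1^\infty\psi=1-r$, which lies in $[0,N/s]$ by (24).

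Put $j=N-1-2n$, $k=N-2m$ and $l=2n+2m+1$. Integrating the density gives
$$
\mathbb EN_{\rm out}=1-r+\sum_{\substack{n,m\ge0\\ l<2N}}\frac{\sigma_{N-1-2n}\,\sigma_{N-2m}}s\cdot\frac{2n+1}{\delta+2n+1}\cdot\frac{\alpha_n\alpha_m}{2\delta+l}.
$$
We make two replacements in this sum, recalling that the $\alpha_n\alpha_m$ add up to 1 for each odd $l$.

First, $\sigma_{N-1-2n}\sigma_{N-2m}=2N/\pi+O(l)$. This follows from (8) for $l\le N/2$, and otherwise all three terms are $O(l)$. So replacing the product by $2N/\pi$ costs $O(N/s)$.

Second, replacing $\frac{2n+1}{\delta+2n+1}$ by 1 then costs at most $\frac{2N}{\pi s}$ times
$$
\delta\Big(\sum_{n\ge0}\frac{\alpha_n}{\delta+2n+1}\Big)^2\le\delta\Big(\int_0^\infty\frac{dt}{\sqrt t\,(\delta+t)}\Big)^2=\pi^2 .
$$
What remains is
$$
\frac{2N}{\pi s}\sum_{l<2N,\ l\text{ odd}}\frac1{2\delta+l}=\frac N{\pi s}\Big(\log\frac s{\delta+1}+O(1)\Big).
$$
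This proves (4).

For (5), put $t=N/s$. If $\delta$ is bounded away from $0$, then $\log\frac s{\delta+1}=-\log(1-t)+O(1)$. Also $0\le\sqrt{t(2-t)}-t\le\sqrt{2t}\,(1-t)$, and $(1-t)\log(1-t)$ is bounded. So (4) implies (5). This completes the proof of Theorem 1. ∎
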